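\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Sc}{{\mathcal S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The $p$-adic partial integrability theorem]{A finite Fourier expansion
proof of the partial integrability theorem for distributions on $p$-adic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a distribution on a manifold over a non-Archimedean local field,
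supported on a submanifold $Y$. Aizenbud proved that the wave front set of $\xi$
is stable under translation by covectors conormal to $Y$, and hence that singular
supports are weakly coisotropic. His proof straightens $Y$ and relies on Heifetz's
pull-back theorem, which comes from the $p$-adic method of stationary phase.

We deduce the theorem directly from the definition of the wave front set, by
expanding one function on a finite abelian group in characters. The proof works in
any chart and any characteristic. It uses no change of variables and no
oscillatory integrals.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Over the real numbers, the integrability theorem (see e.g. \cite{Gab}) forces the
singular support of a distribution to be coisotropic. Over a non-Archimedean
field, Aizenbud \cite{Aiz} introduced a singular support $SS(\xi)$, the Zariski
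closure of Heifetz's wave front set $WF(\xi)$, and proved the following partial
analog.

\begin{theorem*}[{\cite[Theorems 4.1.1, 4.1.2 and property $(4')$ in \S4.2]{Aiz}}]
Let $F$ be a non-Archimedean local field.
\begin{enumerate}
\item If a distribution $\xi$ on an $F$-analytic manifold $X$ is supported on a
submanifold $Y$, then the fiber of $WF(\xi)$ over any $y\in Y$ is stable under
translation by the conormal space $CN_{Y,y}^X$.
\item If $X$ is a smooth algebraic variety over $F$ and $\xi$ is a distribution on
$X(F)$, then $SS(\xi)$ is weakly coisotropic.
\end{enumerate}
\end{theorem*}

This theorem has been applied to Gelfand pairs and multiplicity one theorems in
\cite{Aiz}, and to spherical Bessel functions in \cite{AGK}. The purpose of this
note is to give it a simpler proof, which uses nothing about the wave front set
beyond its definition.

The term ``weakly coisotropic'' needs a comment. Four conditions are listed as
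equivalent definitions in \cite{Aiz}, but they differ for reducible varieties.
Part (2) is meant in the fiberwise sense, which is the one that the argument of
\cite{Aiz} yields. If the condition is imposed on each irreducible component
separately, the statement is false (see section \ref{cois} and Example \ref{ex}).

\subsection{The proof and earlier work}$ $\\
The proof of (1) in \cite{Aiz}, which is the only earlier one that we know, has
three ingredients.
\begin{itemize}
\item The case of a linear subspace $Y$, where the Fourier transform of $\xi$ is
itself translation invariant.
\item The implicit function theorem, which makes $Y$ linear.
\item The pull-back theorem \cite[Theorem 2.8]{Hef}, which carries the wave front
set through this change of variables.
\end{itemize}
The analytic work lies in the third. The treatments of it known to us (\cite{Hef},
\cite[\S2]{CHLR}, and \cite[Appendix A]{LP} for changes of variables) rest on
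stationary phase for oscillatory integrals with parameters.

We replace all three by one observation. A conormal covector $\ell$ need not be
small, but near $y$ its restriction to $Y$ has a small Lipschitz constant $\eps$.
Therefore, on $Y$, the character of frequency $\lambda\ell$ is a finite linear
combination of characters of frequency at most $\eps|\lambda|$. The definition of
the wave front set allows for perturbations of exactly this size. The whole
analytic argument consists of the two short proofs in subsection \ref{WF}.

The tool that we use, the duality between local constancy of a function and the
size of its frequencies, is classical (see e.g. \cite{Tai}). The fact that a
distribution does not notice a phase vanishing on its support underlies the linear
case in \cite{Aiz}, and is used for quadratic phases in \cite{AGRS}. Testing wave
front sets against non-linear phases is standard over the reals (see
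\cite[\S1.3]{Dui}). Strict differentiability was used in the non-Archimedean
theory in \cite{CHLR}.

\subsection{Structure of the paper}$ $\\
Sections \ref{prel} and \ref{cois} contain the definitions.

Section \ref{main} contains the proof of the theorem: part (1) in subsection
\ref{WF} and part (2) in subsection \ref{SS}.

Section \ref{comp} contains three complements, on which that proof does not
depend. We show that the same lemma gives the independence of the wave front set
from the chart, we give a direct proof of the other result of \cite[\S4.1]{Aiz},
on invariant distributions, and we give the example mentioned above.

\section{Notations and preliminaries}\label{prel}

\begin{itemize}
\item $F$ is a non-Archimedean local field of any characteristic, $\cO$ is its
ring of integers, $\varpi$ is a uniformizer and $q:=|\varpi|^{-1}$.
\item $\kappa$ is an additive character of $F$, trivial on $\cO$ but not on
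$\varpi^{-1}\cO$. Another choice only rescales $\lambda$ in Definition
\ref{defWF}. For an $F$-valued function $f$ we write $\kappa(f)$ for
$\kappa\circ f$.
\item $F^n$ and its dual carry the maximum norm. Covectors are viewed as linear
functions. $B(a,R)$ is the closed ball with center $a$ and radius $R$, and radii
are always taken in $|F^\times|$.
\item If $K$ is a ball containing $L=B(0,1/R)\subset F^n$, then $K/L$ is a finite
abelian group. Its characters are the functions $\kappa(u)$, where $u$ is a
covector with $|u|\le R$.
\item A map $h$ is \emph{$R$-Lipschitz} on $S\subset F^n$ if
$|h(x)-h(x')|\le R|x-x'|$ for all $x,x'\in S$. A covector of norm at most $R$ is
$R$-Lipschitz. By the ultrametric inequality, a sum of $R$-Lipschitz maps is
$R$-Lipschitz.
\item Analytic maps are strictly differentiable: if $g$ is analytic near $y$, then
\begin{equation}\label{strict}
\text{for every $\eps>0$, the map $g-d_yg$ is $\eps$-Lipschitz near $y$.}
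\end{equation}
Indeed, $g(x)-g(x')=\sum_i(x_i-x_i')g_i(x,x')$ with $g_i$ analytic and
$g_i(y,y)=\partial_ig(y)$.
\item $p:T^*X\to X$ is the projection. For a smooth point $y$ of $Y\subset X$, the
conormal space $CN_{Y,y}^X\subset T_y^*X$ consists of the differentials $d_yg$ of
the (analytic or regular) functions $g$ near $y$ that vanish on $Y$.
\item Algebraic varieties are defined over $F$. Their points are taken over an
algebraic closure $\overline F$, unless we write $X(F)$.
\end{itemize}

\subsection{Distributions}$ $\\
We write $\Sc(X)$ for the space of compactly supported locally constant functions
on $X$, and $\Sc^*(X)$ for its linear dual. The spaces $\Sc(X,E)$ and $\Sc^*(X,E)$
are defined in the same way from the sections of a locally constant sheaf $E$.

Let $\eta\in\Sc^*(F^n)$ have compact support $S$. Then $\langle\eta,\psi\rangle$
is defined for every locally constant function $\psi$ on a neighborhood of $S$. It
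\emph{depends only on $\psi|_S$}, because a locally constant function that vanishes
on $S$ vanishes near $S$. The Fourier transform of $\eta$ is the function
$\widehat\eta(w):=\langle\eta,\kappa(w)\rangle$.

\subsection{The wave front set}$ $\\
We use Heifetz's definition in the form given in \cite{Aiz}, which admits zero
covectors.

\begin{definition}\label{defWF}
A distribution $\xi$ on an open subset of $F^n$ is \emph{smooth at $(y,v)$} if
there are an open neighborhood $A$ of $y$, a radius $\eps$, and for each
$\phi\in\Sc(A)$ a number $N_\phi>0$, such that
\begin{equation}\label{smooth}
\widehat{\phi\xi}=0\ \text{ on }\ \lambda B(v,\eps)=B(\lambda v,|\lambda|\eps)
\quad\text{for all $\lambda\in F$ with $|\lambda|>N_\phi$.}
\end{equation}
The pairs at which $\xi$ is not smooth form the \emph{wave front set} $WF(\xi)$.
Its fiber over $y$ is denoted by $WF_y(\xi)$.
\end{definition}

The neighborhood $A$ may always be shrunk. Since
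$\widehat{\phi\xi}(0)=\langle\xi,\phi\rangle$, we have
\begin{equation}\label{supp}
0\in WF_y(\xi)\ \text{ if }y\in\Supp(\xi),\qquad
WF_y(\xi)=\emptyset\ \text{ otherwise.}
\end{equation}

On an analytic manifold $X$ one computes $WF_y(\xi)\subset T_y^*X$ in a chart
around $y$. Our proof is valid in each chart separately. That all charts give the
same set is reproved in Proposition \ref{chart}.

For $\xi\in\Sc^*(X,E)$, the set $WF_y(\xi)$ is the union of the sets $WF_y(\xi_s)$,
where $s$ runs over the sections of $E$ near $y$ and
$\langle\xi_s,\phi\rangle:=\langle\xi,\phi s\rangle$. This covers generalized
functions, for which $E$ is the sheaf of locally constant measures.

\section{Weakly coisotropic varieties}\label{cois}
\setcounter{lemma}{0}

\begin{definition}\label{defWC}
Let $X$ be a smooth variety and let $Z\subset T^*X$ be a closed subvariety with
closed image $Y=p(Z)$. We say that $Z$ is \emph{weakly coisotropic} if, for every
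smooth point $y$ of $Y$, the fiber $Z_y$ is stable under translation by
$CN_{Y,y}^X$.
\end{definition}

\begin{remark}
This is condition (iv) of \cite[Definition 3.0.4]{Aiz}. It implies
$CN_{Y,y}^X\subset T_z(Z_y)$ for all $z\in Z_y$, and hence condition (iii) there.
Conditions (i) and (ii) ask for the inclusion
\begin{equation}\label{tangent}
dp(T_zZ)^\perp\subset T_zZ
\end{equation}
at all, respectively generic, smooth points $z$ of $Z$. Here the annihilator is
taken in $T^*_{p(z)}X=\ker d_zp$.

Definition \ref{defWC} gives \eqref{tangent} whenever $y=p(z)$ is a smooth point
of $Y$ and $dp(T_zZ)=T_yY$. In characteristic zero, by generic smoothness, this is
the case at a generic point of each component of $Z$ that dominates a component of
$Y$. On the remaining components \eqref{tangent} can fail, even when $Z$ is a
singular support (Example \ref{ex}).
\end{remark}

\section{Proof of the partial integrability theorem}\label{main}

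\subsection{The wave front set}\label{WF}

\begin{theorem}\label{thmA}
Let $X$ be an analytic manifold, let $\xi\in\Sc^*(X,E)$ and let $y\in X$. Let $g$
be an analytic function on a neighborhood of $y$ that vanishes at the points of
$\Supp(\xi)$. Then
$$WF_y(\xi)+d_yg=WF_y(\xi).$$
\end{theorem}

Every conormal covector is such a differential, so we obtain part (1) in both its
analytic and its algebraic form.

\begin{corollary}
If $\xi\in\Sc^*(X,E)$ is supported on an analytic submanifold $Y$ and $y\in Y$,
then $WF_y(\xi)$ is stable under translation by $CN_{Y,y}^X$. Likewise, if $X$ is
a smooth variety, $\xi\in\Sc^*(X(F),E)$ is supported on $Y(F)$ for a subvariety
$Y$, and $y\in Y(F)$ is a smooth point of $Y$, then $WF_y(\xi)$ is stable under
translation by $CN_{Y,y}^X(F)$.
\end{corollary}

The proof of the theorem rests on one lemma.

\begin{lemma}[Key Lemma]\label{key}
Let $\eta\in\Sc^*(F^n)$ have compact support $S$, and suppose that $\widehat\eta$
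vanishes on $B(v,R)$. Let $f$ be a continuous $F$-valued function near $S$ such
that $f-v$ is $R$-Lipschitz on $S$. Then $\langle\eta,\kappa(f)\rangle=0$.
\end{lemma}

\begin{proof}
Let $L=B(0,1/R)$ and let $K$ be a ball containing $L$ and $S$. At two points of
$S$ that are congruent modulo $L$, the values of $f-v$ differ by an element of
$\cO$. So $\kappa(f-v)|_S$ comes from a function on the finite group $K/L$.
Expanding this function in characters, we get a finite sum
$$\kappa(f)=\sum_j c_j\,\kappa(v+u_j)\quad\text{on }S,\qquad |u_j|\le R.$$
Hence $\langle\eta,\kappa(f)\rangle=\sum_jc_j\,\widehat\eta(v+u_j)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Work in any chart and put $\ell=d_yg$. Treating each $\xi_s$ separately, we may
assume that $\xi$ is scalar. Suppose that $\xi$ is smooth at $(y,v)$, with $A$,
$\eps$ and $N_\phi$ as in \eqref{smooth}.

By \eqref{strict}, we can shrink $A$ so that $\ell-g$ is $\eps$-Lipschitz on $A$.
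Since $g$ vanishes on the support, $\ell$ is $\eps$-Lipschitz on
$A\cap\Supp(\xi)$. Hence so is $w-v$, for every $w\in B(v+\ell,\eps)$.

Now let $\phi\in\Sc(A)$ and $|\lambda|>N_\phi$. The Key Lemma, applied to
$\eta=\phi\xi$, the ball $B(\lambda v,|\lambda|\eps)$ and $f=\lambda w$, gives
$\widehat{\phi\xi}(\lambda w)=0$. Thus $\xi$ is smooth at $(y,v+\ell)$. Replacing
$g$ by $-g$ gives the converse.
\end{proof}

\subsection{Singular support}\label{SS}

\begin{definition}
For a smooth variety $X$ and $\xi\in\Sc^*(X(F))$, the \emph{singular support}
$SS(\xi)$ is the Zariski closure of $WF(\xi)$ in $T^*X$.
\end{definition}

\begin{theorem}\label{thmB}
The image $p(SS(\xi))$ is the Zariski closure $Y$ of $\Supp(\xi)$, and $SS(\xi)$
is weakly coisotropic.
\end{theorem}

\begin{proof}
By \eqref{supp}, $SS(\xi)$ lies over $Y$ and contains the zero section over $Y$.
This proves the first claim.

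The second claim is Zariski local, so let $X$ be affine and let
$g_1,\dots,g_m\in F[X]$ generate the ideal of $Y$. Consider the automorphisms
$$\tau_t(x,v):=\Big(x,\ v+\sum_i t_i\,d_xg_i\Big)$$
of $T^*X$. For $t\in F^m$ the map $\tau_t$ preserves $WF(\xi)$ by Theorem
\ref{thmA}, so it preserves $SS(\xi)$. Since $F^m$ is Zariski dense in $\A^m$, it
follows that $\tau_t$ preserves $SS(\xi)$ for all $t\in\overline F{}^m$. Finally,
the covectors $d_yg_i$ span $CN_{Y,y}^X$ at every smooth point $y$ of $Y$.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\section{Complements}\label{comp}

\subsection{Independence of the chart}$ $\\
The next statement is due to Heifetz \cite{Hef}. We derive it from the Key Lemma,
so that even the definition of the wave front set on a manifold needs no
reference.

\begin{proposition}\label{chart}
Let $\Phi:U\to U'$ be an analytic isomorphism of open subsets of $F^n$, let
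$\xi\in\Sc^*(U)$, and let $v=v'\circ d_y\Phi$. Then $\xi$ is smooth at $(y,v)$ if
and only if $\Phi_*\xi$ is smooth at $(\Phi(y),v')$.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove one direction, so assume \eqref{smooth}. By
\eqref{strict}, if $A$ and $\delta$ are small enough, then
$$w\circ\Phi-v=w\circ(\Phi-d_y\Phi)+(w-v')\circ d_y\Phi$$
is $\eps$-Lipschitz on $A$ for all $w\in B(v',\delta)$. For $\phi\in\Sc(\Phi(A))$
and $|\lambda|>N_{\phi\circ\Phi}$, the Key Lemma gives
\[
\widehat{\phi\,\Phi_*\xi}(\lambda w)
=\langle(\phi\circ\Phi)\xi,\ \kappa(\lambda w\circ\Phi)\rangle=0.\qedhere
\]
\end{proof}

\subsection{Invariant distributions}$ $\\
The pull-back theorem is used once more in \cite{Aiz}, for the following result.
There too it can be avoided.

\begin{theorem}[{\cite[Theorem 4.1.5]{Aiz}}]
Let $G$ be an analytic group with Lie algebra $\g$, acting on $X$ and
equivariantly on $E$. If $\xi\in\Sc^*(X,E)$ is $G$-invariant, then every
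$v\in WF_y(\xi)$ vanishes on $\g y\subset T_yX$.
\end{theorem}

\begin{proof}
Suppose that $v(\g y)\ne0$, and choose $\alpha\in\g$ with
$c:=\kappa(v(\alpha(y)))\ne1$. Let $\gamma_t$ be an analytic curve in $G$ with
$\gamma_0=1$ and velocity $\alpha$. In a chart, $\gamma_tx=x+t\,a(t,x)$ with $a$
analytic and $a(0,y)=\alpha(y)$. Hence there are neighborhoods $A$ of $y$ and $B$
of $v$ such that $\kappa(w(a(t,x)))=c$ for $x\in A$, $w\in B$ and small $t$.

Any $\sigma\in\Sc(A,E)$ is fixed by $\gamma_t$ for small $t$. So for all large
$\lambda$ and all $w\in B$, pull-back by $\gamma_{1/\lambda}$ multiplies
$\kappa(\lambda w)\sigma$ by $c$. Invariance forces
$\langle\xi,\kappa(\lambda w)\sigma\rangle=0$, and therefore $v\notin WF_y(\xi)$.
\end{proof}

\subsection{A singular support with a small component}$ $\\
Away from the zero section, a wave front set can be an arbitrary closed cone
\cite[\S2]{CHLR}. The following explicit instance of this phenomenon shows that
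Theorem \ref{thmB} cannot be strengthened to a statement about every component.

\begin{example}\label{ex}
For $k\ge2$, let $\xi_k$ be the function on $F^2$ that equals
$\kappa(-\varpi^{-2k}x_1)$ on $B((\varpi^k,0),q^{-k-1})$ and zero elsewhere. These
balls are disjoint, and $\xi=\sum_k\xi_k$ is bounded, compactly supported and
locally constant away from $0$. View it as a distribution by means of Haar
measure. Over $F^2-\{0\}$ its wave front set contains only zero covectors.

The function $\widehat{\xi_k}$ is non-zero exactly on
$P_k=B((\varpi^{-2k},0),q^{k+1})$. On $P_k$ we have $|w_1|=q^{2k}$ and
$|w_2/w_1|\le q^{1-k}$. In particular the $P_k$ are disjoint, so $\widehat\xi$ is
non-zero exactly on their union. For $\phi\in\Sc(F^2)$ we have
$(\phi-\phi(0))\xi\in\Sc(F^2)$, so $\widehat{\phi\xi}=\phi(0)\widehat\xi$ outside
a compact set.

If $v_2\ne0$, the cone over a small ball around $v$ meets only finitely many
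$P_k$, so $\xi$ is smooth at $(0,v)$. If $v_2=0$ and $v\ne0$, the line $Fv$ meets
every $P_k$, so $\xi$ is not smooth at $(0,v)$. As $\Supp(\xi)$ is Zariski dense,
$$SS(\xi)=(\A^2\times\{0\})\ \cup\ (\{0\}\times\{v_2=0\}).$$
The second component is a line in the four-dimensional space $T^*\A^2$. At its
non-zero points $dp(T_zZ)=0$ for $Z=SS(\xi)$, so \eqref{tangent} fails. In
particular $SS(\xi)$ is not coisotropic, and the conjecture in \cite[\S4.2]{Aiz}
does not hold for arbitrary distributions.
\end{example}

\end{document}
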